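\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,dm}
\newcommand{\Pp}{\mathcal{P}_+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Contractivity of triangular truncation]{Contractivity of triangular truncation\\ and a matrix Schwarz lemma}
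\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triangular truncation of $n\times n$ matrices, $n\ge2$, is a contraction from the normalized Schatten $q$-norm to the normalized Schatten $p$-norm exactly when $p\le4(1-1/q)$. The same exponent is critical for the Riesz projection of matrix-valued functions. The scalar case is a recent theorem of Fu and Li, of which we obtain a new proof. For $q\ge4/3$ the inequality holds in every finite subdiagonal algebra. As an application, Kovalev's $L^3$ Schwarz lemma for harmonic functions extends to matrix values and to boundary data in $L^q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M_n$ be the algebra of complex $n\times n$ matrices, with the trace normalized by $\tr I=1$. Let $m$ be Lebesgue measure of total mass one on the boundary $\T$ of the unit disk $\D$. For $A\in M_n$, $f\colon\T\to M_n$ and $0<p<\infty$ set
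\[
\|A\|_p=\bigl(\tr|A|^p\bigr)^{1/p},
\qquad
\|f\|_p=\left(\int_\T\tr|f|^p\dd\right)^{1/p},
\]
where $|A|=(A^*A)^{1/2}$. For $p=\infty$ we use the operator norm and its essential supremum. These quantities increase with $p$. The Poisson operator and the Riesz projection are
\[
P_rf(\zeta)=\sum_{k\in\mathbb Z}r^{|k|}\widehat f(k)\zeta^k,
\qquad
\Pp f(\zeta)=\sum_{k\ge0}\widehat f(k)\zeta^k .
\]
The finite-dimensional counterpart of $\Pp$ is the \textit{triangular truncation} $T\colon M_n\to M_n$, which replaces the entries below the main diagonal by zeros.

\begin{definition}[after Kovalev~\cite{Kovalev}]
A family of operators $Q_r\colon X\to Y$, $0<r<1$, is \textit{Schwarz-contractive} if each $Q_r$ has norm at most $r$.
\end{definition}

By the Schwarz lemma, $P_r$ has this property in the supremum norm on holomorphic functions that vanish at the origin. Matrix values cause no difficulty here, since the lemma can be applied to $\langle f\xi,\eta\rangle$ for unit vectors $\xi,\eta$. For harmonic functions the pointwise estimate is false, but Kovalev~\cite[Theorem 1.3]{Kovalev} showed that it survives in the mean: $\|P_rf\|_3\le r\|f\|_\infty$ for every complex function $f$ with $\widehat f(0)=0$. His proof rests on two applications of the scalar inequality
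\begin{equation}\label{eq-scalar}
\|\Pp f\|_{4(1-1/q)}\le\|f\|_q,\qquad 1<q\le\infty .
\end{equation}
Marzo and Seip~\cite{MarzoSeip} proved~\eqref{eq-scalar} for $q=\infty$ and $q=4/3$. Brevig, Ortega-Cerd\`a, Seip and Zhao~\cite{BOSZ} conjectured it in general and showed that the exponent cannot be increased. The conjecture was settled by Fu and Li~\cite{FuLi}, who constructed a subharmonic minorant.

Inequalities such as~\eqref{eq-scalar} cannot be checked on matrix coefficients, and sharp constants for matrices have been much harder to find than for scalars. For equal exponents, the boundedness of $T$ uniformly in $n$ is classical~\cite{GohbergKrein}, and the scalar norm of $\Pp$ on $L^p$ is $1/\sin(\pi/p)$ by Hollenbeck and Verbitsky~\cite{HV}. That the same constant serves for matrices was shown for $p=4$ by Neuwirth and Ricard~\cite{NeuwirthRicard}, and for all $1<p<\infty$ only recently, by Long~\cite{Long}. This constant exceeds $1$ unless $p=2$. Our main result identifies all the pairs of exponents for which the constant is $1$.

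\begin{theorem}\label{thm-triangular}
Let $n\ge2$, $1<q\le\infty$ and $p>0$. The inequality
\[
\|TA\|_p\le\|A\|_q
\]
holds for all $A\in M_n$ if and only if $p\le4(1-1/q)$.
\end{theorem}

For example, if $A$ is unitary, then the fourth powers of the singular values of $TA$ add up to at most $n$, although the largest singular value may be of order $\log n$. Letting $n\to\infty$ gives the result for functions.

\begin{theorem}\label{thm-riesz}
Let $n\ge1$, $1<q\le\infty$ and $p>0$. The Riesz projection is a contraction from $L^q(\T;M_n)$ to $L^p(\T;M_n)$ if and only if $p\le4(1-1/q)$.
\end{theorem}

The proofs use neither~\eqref{eq-scalar} nor subharmonic functions, so the case $n=1$ is a new proof of the theorem of Fu and Li. Once Theorem~\ref{thm-riesz} is available, Kovalev's argument yields a Schwarz lemma for matrix-valued harmonic functions.

\begin{theorem}\label{thm-schwarz}
Let $n\ge1$, $3/2\le q\le\infty$ and $p>0$. The operators $f\mapsto P_rf-(1-r)\widehat f(0)$ are Schwarz-contractive from $L^q(\T;M_n)$ to $L^p(\T;M_n)$ if and only if
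\[
p\le3-\frac1{q-1}.
\]
In particular, if $u\colon\D\to M_n$ is harmonic, $u(0)=0$, and all values of $u$ are contractions, then
\[
\int_\T\tr|u(r\zeta)|^3\dd(\zeta)\le r^3,\qquad 0<r<1 .
\]
\end{theorem}

The optimality assertion concerns arbitrary $f$. We do not claim it for the subspace $\widehat f(0)=0$; see \S\ref{sec:questions}.

Upper triangular matrices and bounded holomorphic matrix functions are the basic examples of Arveson's finite subdiagonal algebras~\cite{Arveson}, whose definition is recalled in \S\ref{sec:subdiagonal}. Further examples come from left-ordered groups, such as free groups and braid groups. Whenever the target exponent is at least $1$, the inequality holds in all of these algebras.

\begin{theorem}\label{thm-subdiagonal}
For $4/3\le q\le\infty$, the Riesz projection of a finite subdiagonal algebra is a contraction from $L^q$ to $L^{4(1-1/q)}$.
\end{theorem}

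Section~\ref{sec:triangular} contains the proof of Theorem~\ref{thm-triangular}. The Euler--Lagrange equation of an extremal matrix is turned into a relation between two Hermitian matrices, and at the critical exponent this relation forces the extremal matrix to be triangular. Theorems~\ref{thm-riesz} and~\ref{thm-schwarz} are deduced in Section~\ref{sec:functions}. Compactness is not available in the setting of Theorem~\ref{thm-subdiagonal}, so Section~\ref{sec:subdiagonal} gives an independent argument, based on a weighted $L^2$ inequality.

\section{Triangular matrices}\label{sec:triangular}

\subsection{A commutation lemma}\label{sec:commutation}

With $q'=q/(q-1)$, the critical relation $p=4(1-1/q)$ reads $pq'=4$. It enters the proof through the following statement. We write $[X,Y]=XY-YX$.

\begin{lemma}\label{lem-commute}
Let $\alpha,\beta,\eps>0$ and $\alpha\beta=4$. Suppose that Hermitian matrices $X,Y$ satisfy
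\begin{equation}\label{eq-relation}
XY+YX=\eps I+|X|^\alpha+|Y|^\beta .
\end{equation}
Then $X$ and $Y$ are invertible, and $[X^2,Y]=[X,Y^2]=0$.
\end{lemma}

\begin{proof}
For $\alpha=2$ the relation says $(X-Y)^2=-\eps I$, which is impossible. By symmetry we may therefore assume $\alpha<2$. Put
\[
\gamma=\alpha/2\in(0,1),\qquad A=X^2,\qquad B=|Y|^\beta .
\]
Then $|X|^\alpha=A^\gamma$, and the hypothesis $\alpha\beta=4$ gives $Y^2=B^\gamma$ with the same power $\gamma$.

\textit{Step 1: $A-B$ is positive definite.} For a unit vector $\xi$ abbreviate $\langle Z\xi,\xi\rangle$ to $\langle Z\rangle$. By~\eqref{eq-relation} and the Cauchy--Schwarz inequality,
\[
\eps+\langle A^\gamma\rangle+\langle B\rangle
=2\Real\langle X\xi,Y\xi\rangle
\le2\sqrt{\langle A\rangle\langle B^\gamma\rangle}.
\]
Hence $A$ and $B$ are positive definite, so $X$ and $Y$ are invertible. The arithmetic-geometric mean inequality, applied to the left side, gives
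\begin{equation}\label{eq-cross}
\langle A^\gamma\rangle\langle B\rangle<\langle A\rangle\langle B^\gamma\rangle .
\end{equation}
Choose $\xi$ to maximize $\langle B\rangle/\langle A\rangle$ and call the maximum $c$. Then $B\le cA$, and $B^\gamma\le c^\gamma A^\gamma$ by the L\"owner--Heinz inequality~\cite[Chapter V]{Bhatia}. For this $\xi$, inequality~\eqref{eq-cross} yields $c<c^\gamma$. Thus $c<1$.

\textit{Step 2: two commutator identities.} Taking the commutator of~\eqref{eq-relation} with $X$, and then with $Y$, we find
\begin{equation}\label{eq-commutators}
[A,Y]=[X,B],\qquad [A^\gamma,Y]=[X,B^\gamma].
\end{equation}
Let $C$ be the common value in the first identity. For $t>0$ put $R_t=(tI+A)^{-1}$ and $S_t=(tI+B)^{-1}$, so that $[R_t,Y]=-R_tCR_t$ and $[X,S_t]=-S_tCS_t$. In view of the formula
\[
x^\gamma=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\left(\frac1t-\frac1{t+x}\right)t^\gamma\,dt,
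\qquad x>0,
\]
the second identity in~\eqref{eq-commutators} becomes
\begin{equation}\label{eq-resolvents}
\int_0^\infty\left(S_tCS_t-R_tCR_t\right)t^\gamma\,dt=0 .
\end{equation}

\textit{Step 3: conclusion.} By Step 1 the matrix $D_t=S_t-R_t$ is positive definite. Since $S_tCS_t-R_tCR_t=D_tCS_t+R_tCD_t$, multiplying~\eqref{eq-resolvents} by $C^*$ and taking the trace gives
\[
\int_0^\infty\left(\bigl\|D_t^{1/2}CS_t^{1/2}\bigr\|_2^2
+\bigl\|R_t^{1/2}CD_t^{1/2}\bigr\|_2^2\right)t^\gamma\,dt=0 .
\]
Therefore $C=0$. So $Y$ commutes with $A=X^2$, and $X$ commutes with $B$, hence with $B^\gamma=Y^2$.
\end{proof}

\subsection{Extremal matrices}\label{sec:extremal}

Fix $1<q<\infty$ with $q\ne2$ and put $p=4/q'$. Then $p<q$, because $q-p=(q-2)^2/q$. For $\eps>0$ and $F\in M_n$ define
\begin{equation}\label{eq-J}
J_\eps(F)=\frac1p\tr|TF|^p+\eps\tr\log|TF|-\frac1q\tr|F|^q,
\end{equation}
with $J_\eps(F)=-\infty$ when $TF$ is singular. The logarithmic term keeps maximizers away from singular $TF$, where the first term need not be differentiable. It also supplies the term $\eps I$ in~\eqref{eq-relation}.

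The function $J_\eps$ is upper semicontinuous, and it tends to $-\infty$ as $F\to\infty$ since $p<q$. Hence it attains a finite maximum.

\begin{proposition}\label{prop-extremal}
Every maximizer of $J_\eps$ is upper triangular.
\end{proposition}

\begin{proof}
Let $F$ be a maximizer. Write $F=U|F|$ with $U$ unitary, and let $G=TF$, which is invertible. Put
\[
\Phi=G\left(|G|^{p-2}+\eps|G|^{-2}\right),\qquad \Psi=U|F|^{q-1}.
\]
With respect to the inner product $\Real\tr(Z^*W)$, the gradient of $\frac1p\tr|\cdot|^p+\eps\tr\log|\cdot|$ at $G$ is $\Phi$. The function $\frac1q\tr|\cdot|^q$ is differentiable on all of $M_n$ because $q>1$, and its gradient at $F$ is $\Psi$. As $T$ is an orthogonal projection, the gradient of $J_\eps$ at $F$ is $T\Phi-\Psi$, and it must vanish. Consequently,
\begin{equation}\label{eq-EL}
\begin{gathered}
G\text{ and }\Psi\text{ are upper triangular},\\
(G-F)^*\text{ and }(\Psi-\Phi)^*\text{ are strictly upper triangular}.
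\end{gathered}
\end{equation}
The definitions of $\Phi$ and $\Psi$ also give
\begin{equation}\label{eq-products}
\begin{aligned}
\Phi^*G&=\eps I+|G|^p, &\qquad F^*\Psi&=|\Psi|^{q'},\\
G\Phi^*&=\eps I+|G^*|^p, &\qquad \Psi F^*&=|\Psi^*|^{q'}.
\end{aligned}
\end{equation}
Now consider the identities
\begin{align*}
G^*\Psi+\Psi^*G-\Phi^*G-F^*\Psi&=(G-F)^*\Psi+(\Psi-\Phi)^*G,\\
G\Psi^*+\Psi G^*-G\Phi^*-\Psi F^*&=\Psi(G-F)^*+G(\Psi-\Phi)^*.
\end{align*}
The left sides are Hermitian by~\eqref{eq-products}, and the right sides are strictly upper triangular by~\eqref{eq-EL}. So all four expressions are zero. In terms of the Hermitian matrices
\[
X=\begin{pmatrix}0&G\\G^*&0\end{pmatrix},
\qquad
Y=\begin{pmatrix}0&\Psi\\\Psi^*&0\end{pmatrix},
\]
the vanishing of the two left sides says precisely that
\[
XY+YX=\eps I+|X|^p+|Y|^{q'} .
\]
Since $pq'=4$, Lemma~\ref{lem-commute} shows that $\Psi$ is invertible and that $[X^2,Y]=[X,Y^2]=0$.

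It follows that $XY$ is normal, as both $XY^2X$ and $YX^2Y$ equal $X^2Y^2$. Moreover, $XY$ commutes with $Y^2$ and hence with $|Y|^{q'}$. Therefore the block diagonal matrix $XY-|Y|^{q'}$ is normal, and so is its second diagonal block
\[
G^*\Psi-|\Psi|^{q'}=(G-F)^*\Psi .
\]
This block is nilpotent by~\eqref{eq-EL}, so it is zero. As $\Psi$ is invertible, $F=G$.
\end{proof}

\begin{remark}
The proof was guided by a principle familiar from the work of Kempf and Ness~\cite{KempfNess}: in the presence of enough convexity, a critical point of a unitarily invariant function on a similarity orbit is normal. Step 1 of Lemma~\ref{lem-commute} takes the place of convexity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-triangular}]
For sufficiency we may take $p=4(1-1/q)$. The case $q=2$ is clear. Let $1<q<\infty$, $q\ne2$. By Proposition~\ref{prop-extremal}, the maximum of $J_\eps$ is attained at a matrix with $TF=F$. Expressing~\eqref{eq-J} through the singular values of this matrix, we obtain
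\[
J_\eps(A)\le\max_{x>0}\left(\frac{x^p}p+\eps\log x-\frac{x^q}q\right),
\qquad A\in M_n .
\]
The maximum on the right occurs where $x^q=x^p+\eps$, so it tends to $1/p-1/q$ as $\eps\downarrow0$. Thus
\[
\frac1p\|TA\|_p^p-\frac1q\|A\|_q^q\le\frac1p-\frac1q
\]
whenever $TA$ is invertible, and by continuity for all $A$. In particular $\|A\|_q=1$ implies $\|TA\|_p\le1$, which is the claim by homogeneity. The case $q=\infty$ follows by letting $q\to\infty$.

For necessity it is enough to consider finite $p>4(1-1/q)$. For small real $x,y$ the matrix
\[
A=\begin{pmatrix}1&x\\y&1\end{pmatrix}
\quad\text{has singular values}\quad
\sqrt{1+\tfrac14(x-y)^2}\pm\tfrac12|x+y| .
\]
Taking $y=(2/q-1)x$, and then $y=0$, we get
\[
\|A\|_q=1+\frac12\left(1-\frac1q\right)x^2+O(x^4),
\qquad
\|TA\|_p=1+\frac p8x^2+O(x^4),
\]
including when $q=\infty$. So $\|TA\|_p>\|A\|_q$ for small $x\ne0$. If $n>2$, take the direct sum of $A$ with $\|A\|_q$ times the identity matrix of size $n-2$.
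\end{proof}

\section{Matrix-valued functions}\label{sec:functions}

We pass from matrices to functions through finite Toeplitz matrices. This device is standard; see~\cite{NeuwirthRicard} for a general account.

\begin{proof}[Proof of Theorem~\ref{thm-riesz}]
For a trigonometric polynomial $f$ with values in $M_n$, let $L_N(f)\in M_{nN}$ be the block matrix $\bigl(\widehat f(k-j)\bigr)_{j,k=1}^N$. It is a compression of a multiplication operator, so $\|L_N(f)\|_\infty\le\|f\|_\infty$. For a fixed integer $l\ge0$, all but a bounded number of the diagonal blocks of $(L_N(f)^*L_N(f))^l$ are equal to $\int_\T(f^*f)^l\dd$. Hence $\tr|L_N(f)|^{2l}\to\int_\T\tr|f|^{2l}\dd$, and the Weierstrass approximation theorem gives
\begin{equation}\label{eq-szego}
\lim_{N\to\infty}\|L_N(f)\|_s=\|f\|_s,\qquad 0<s<\infty .
\end{equation}

Let $1<q<\infty$ and $p=4(1-1/q)$. Multiplying $f$ on both sides by constant unitary matrices, we may assume that $\widehat f(0)$ is diagonal. Then $TL_N(f)=L_N(\Pp f)$, so Theorem~\ref{thm-triangular} and~\eqref{eq-szego} yield $\|\Pp f\|_p\le\|f\|_q$. This extends to all of $L^q$ by density, and to $q=\infty$ by letting $q\to\infty$.

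Larger exponents fail already for scalar functions~\cite{BOSZ,MarzoSeip}.
\end{proof}

The rest of this section follows~\cite[\S4]{Kovalev}, where the case $n=1$, $q=\infty$ is treated. Let $S_Nf=\sum_{|k|\le N}\widehat f(k)\zeta^k$.

\begin{proposition}\label{prop-partial}
Let $4/3<q\le\infty$. If $0<p\le3-1/(q-1)$, then
\begin{equation}\label{eq-partial}
\|S_Nf\|_p\le\|f\|_q,\qquad f\in L^q(\T;M_n),\quad N\ge0 .
\end{equation}
For every larger $p$ this fails with $N=1$ and a smooth scalar function $f$.
\end{proposition}

\begin{proof}
Multiplication by a power of $\zeta$ and the substitution $\zeta\mapsto\overline\zeta$ preserve all the norms. Hence Theorem~\ref{thm-riesz} applies to the projection onto any half-line of frequencies, and $S_N$ is a product of two such projections. The first is a contraction from $L^q$ to $L^s$ with $s=4(1-1/q)>1$. The second is a contraction from $L^s$ to $L^{4(1-1/s)}$, and $4(1-1/s)=3-1/(q-1)$. This proves~\eqref{eq-partial}.

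For the last assertion, let $p$ be finite, put $c=1/(4(q-1))$, and consider
\[
f(e^{i\theta})=(1+c\eps^2\cos2\theta)\,e^{i\eps\cos\theta},\qquad\eps\downarrow0 .
\]
Uniformly on $\T$ we have $f-S_1f=(c-\frac14)\eps^2\cos2\theta+O(\eps^3)$. Therefore
\[
|S_1f|=1+\tfrac14\eps^2\cos2\theta+O(\eps^3),
\qquad
\|f\|_2^2-\|S_1f\|_2^2=\tfrac12\left(c-\tfrac14\right)^2\eps^4+O(\eps^5).
\]
If a function $g$ satisfies $|g|=1+a\eps^2\cos2\theta+O(\eps^3)$, then Taylor expansion about the mean of $|g|$ gives
\[
\|g\|_s^2-\|g\|_2^2=\tfrac12(s-2)a^2\eps^4+O(\eps^5),\qquad 0<s<\infty .
\]
Apply this to $S_1f$ with $s=p$ and to $f$ with $s=q$. (If $q=\infty$, then $c=0$ and $\|f\|_q=\|f\|_2$.) The result is
\[
\|S_1f\|_p^2-\|f\|_q^2=\frac1{32}\left(p-3+\frac1{q-1}\right)\eps^4+O(\eps^5),
\]
which is positive for small $\eps$ when $p>3-1/(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-schwarz}]
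Comparison of Fourier coefficients shows that
\begin{equation}\label{eq-abel}
\frac{P_rf-(1-r)\widehat f(0)}r=\sum_{N\ge1}(1-r)r^{N-1}S_Nf ,
\end{equation}
and the weights on the right add up to $1$. The exponent $p=3-1/(q-1)$ is at least $1$ because $q\ge3/2$. So the triangle inequality and~\eqref{eq-partial} bound the $L^p$ norm of~\eqref{eq-abel} by $\|f\|_q$, and the same bound follows for smaller $p$.

As $r\downarrow0$, the right side of~\eqref{eq-abel} converges uniformly to $S_1f$. Larger exponents are therefore excluded by Proposition~\ref{prop-partial}. The statement about $u$ is the case $q=\infty$, applied to the boundary values of $u$.
\end{proof}

\begin{remark}\label{rem-band}
For $A=(a_{jk})\in M_n$, every value of the function $f(\zeta)=(a_{jk}\zeta^{k-j})$ is unitarily equivalent to $A$. Hence~\eqref{eq-partial} also applies to the band matrix $A_N$ that retains the entries of $A$ with $|j-k|\le N$. For instance, $\|A_N\|_3\le\|A\|_\infty$ for all $n$ and $N$.
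\end{remark}

\section{Subdiagonal algebras}\label{sec:subdiagonal}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\|a\|_p=\tau(|a|^p)^{1/p}$. A weak$^*$ closed unital subalgebra $\cA\subset\cM$ is a \textit{finite subdiagonal algebra} if $\cA+\cA^*$ is weak$^*$ dense in $\cM$ and the $\tau$-preserving conditional expectation $E$ onto $\cA\cap\cA^*$ is multiplicative on $\cA$. Put $\cA_0=\cA\cap\ker E$. Each $f\in\cA+\cA^*$ has a unique decomposition
\[
f=g+h^*,\qquad g\in\cA,\quad h\in\cA_0 .
\]
The Riesz projection is $\Pp f=g$. It extends to an orthogonal projection on $L^2(\cM)$, and $\cA+\cA^*$ is dense in $L^q(\cM)$ for $1\le q<\infty$.

We need two known facts about the Fuglede--Kadison determinant $\Delta(a)=\exp\tau(\log|a|)$. It is multiplicative on $\cM$, and it satisfies Jensen's inequality
\begin{equation}\label{eq-jensen}
\Delta(a)\ge\Delta(Ea),\qquad a\in\cA .
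\end{equation}
Labuschagne~\cite{Labuschagne} proved~\eqref{eq-jensen} for maximal subdiagonal algebras, and maximality is automatic here by a theorem of Exel~\cite{Exel}.

As in the scalar arguments of~\cite{HV} and~\cite{FuLi}, analyticity will be used only through the fact that $hg\in\cA_0$. Since $f^*g=g^*g+hg$, we are led to estimate a weighted distance from a positive element to $\cA_0$.

\begin{proposition}\label{prop-weighted}
Let $0<\gamma<1$. If $w\in\cM$ is positive and invertible and $z\in\cA_0$, then
\begin{equation}\label{eq-weighted}
\bigl\|(w-z)w^{(\gamma-1)/2}\bigr\|_2^2\ge\|w\|_{1+\gamma}\,\|w\|_1^\gamma .
\end{equation}
\end{proposition}

To prove it, we apply~\eqref{eq-jensen} to $t+z$ for $t>0$, replace the logarithm by a quadratic majorant, and integrate in $t$ against a suitable positive measure.

\subsection{A mixture of Jensen inequalities}\label{sec:mixture}

Put $s=1/\gamma$ and $t_0=\gamma(1-\gamma)^{s-1}$. The function $k\mapsto k^{s-1}(k-1)$ attains its minimum over $(0,\infty)$ at $k=1-\gamma$, where it equals $-t_0$, and it has positive derivative to the right of that point. Let
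\[
K\colon(-t_0,\infty)\to(1-\gamma,\infty)
\]
be the inverse function, and let $N(\lambda)=\int_0^\lambda K$. Note that $K(0)=1$. The next lemma says that $K$ is operator monotone. Results of this kind are due to Uchiyama~\cite{Uchiyama}; we give a proof on the interval that we need.

\begin{lemma}\label{lem-pick}
There is a positive measure $\nu$ on $[t_0,\infty)$ with $\int t^{-2}\,d\nu(t)<\infty$ such that
\begin{equation}\label{eq-pick}
K(\lambda)=1+\int\left(\frac1t-\frac1{t+\lambda}\right)d\nu(t),\qquad\lambda>-t_0 .
\end{equation}
\end{lemma}

\begin{proof}
On the upper half-plane $\HH$ consider $L(k)=(s-1)\log k+\log(k-1)$. Since $\Imag L'<0$ and $\HH$ is convex, $L$ is injective. We have $|L(k)|\to\infty$ as $k\to0$, $1$ or $\infty$. On the intervals $(1,\infty)$, $(0,1)$ and $(-\infty,0)$ the boundary values of $\Imag L$ are $0$, $\pi$ and $s\pi$. So the strip $\{0<\Imag\omega<\pi\}$ contains no boundary point of $L(\HH)$. It meets $L(\HH)$, and hence lies in it. Thus $L^{-1}\circ\log$ is a holomorphic self-map of $\HH$.

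Near each point of $(-t_0,\infty)$ the function $K$ has a holomorphic extension. As $K'>0$, this extension sends nearby points $\lambda\in\HH$ into $\HH$, with $0<\Imag L(K(\lambda))<2\pi$ and $\exp L(K(\lambda))=\lambda$. Hence it agrees there with $L^{-1}\circ\log$. So $K$ is a Pick function that continues analytically across $(-t_0,\infty)$. Its Nevanlinna representation~\cite[\S V.4]{Bhatia} takes the form~\eqref{eq-pick}, because $K(0)=1$ and $K(\lambda)=o(\lambda)$ as $\lambda\to+\infty$.
\end{proof}

\begin{lemma}\label{lem-mixture}
Let $b\in\cM$ be self-adjoint with spectrum in $(-t_0,\infty)$, and let $z\in\cA_0$. Then
\begin{equation}\label{eq-mixture}
\tau\bigl((z-b)K'(b)(z-b)^*\bigr)-2\Real\tau\bigl(K(b)(z-b)\bigr)\ge2\tau\bigl(N(b)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge t_0$ let $a=(t+z)(t+b)^{-1}=1+(z-b)(t+b)^{-1}$. By~\eqref{eq-jensen} we have $\Delta(t+z)\ge t$. Together with $\log x\le x-1$, this gives
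\[
\tau(aa^*)-1\ge2\log\Delta(a)\ge-2\tau\bigl(\log(1+b/t)\bigr).
\]
Since $\tau(z)=0$, we also have
\begin{equation}\label{eq-mean}
-2\Real\tau(z-b)=2\tau(b).
\end{equation}
Expand $aa^*$ and add $1/t$ times~\eqref{eq-mean}:
\begin{multline*}
\tau\bigl((z-b)(t+b)^{-2}(z-b)^*\bigr)
-2\Real\tau\Bigl(\bigl(t^{-1}-(t+b)^{-1}\bigr)(z-b)\Bigr)\\
\ge2\tau\bigl(b/t-\log(1+b/t)\bigr).
\end{multline*}
Each of the three terms is $O(t^{-2})$ on $[t_0,\infty)$, so we may integrate against $\nu$. By~\eqref{eq-pick}, the three functions of $b$ integrate to $K'(b)$, $K(b)-1$ and $N(b)-b$. Adding~\eqref{eq-mean} once more gives~\eqref{eq-mixture}.
\end{proof}

\subsection{The weighted inequality}\label{sec:weighted}

We will take $b=\lambda(w)$, where for $x>0$ the number $\lambda=\lambda(x)>-t_0$ is defined by
\begin{equation}\label{eq-lambda}
\lambda+x^{1-\gamma}K(\lambda)=x .
\end{equation}
As a function of $\lambda$, the left side has positive derivative and ranges from $-t_0+(1-\gamma)x^{1-\gamma}$ to $\infty$. The lower limit is less than $x$, because $x-x^{1-\gamma}$ is the value of $k^{s-1}(k-1)$ at $k=x^\gamma$ and so is at least $-t_0$. Hence $\lambda(x)$ is well defined and smooth. Comparison with $\lambda=0$ shows that it has the sign of $x-1$.

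\begin{lemma}\label{lem-scalar}
For $x>0$ and $\lambda=\lambda(x)$ we have $K'(\lambda)\le x^{\gamma-1}$ and
\begin{equation}\label{eq-H}
H(x):=x^{\gamma-1}(x-\lambda)^2+2N(\lambda)\ge\frac{x^{1+\gamma}+\gamma}{1+\gamma}+\gamma(x-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=K(\lambda)$ and $y=1-\lambda/x$. By~\eqref{eq-lambda}, $k=x^\gamma y$, so $y>0$. The equation $\lambda=k^s(1-1/k)$ now reads
\begin{equation}\label{eq-k}
\frac1k=1-(1-y)y^{-s}.
\end{equation}
Consequently
\[
\frac1{K'(\lambda)}=k^{s-1}\left(s-\frac{s-1}k\right)
=x^{1-\gamma}\left(y^{s-1}+\frac{s-1}y-(s-1)\right)\ge x^{1-\gamma},
\]
where we used the weighted arithmetic-geometric mean inequality $y^{s-1}+(s-1)/y\ge s$.

By~\eqref{eq-lambda}, the expression defining $H$ is stationary with respect to $\lambda$. Therefore
\[
H'(x)=x^\gamma\left(2y-(1-\gamma)y^2\right).
\]
From~\eqref{eq-k} we get $x^{-\gamma}=y/k=y-(1-y)y^{1-s}$, and hence
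\[
H'(x)-x^\gamma-\gamma=x^\gamma(1-y)\left[(1-\gamma)y+\gamma y^{1-s}-1\right].
\]
The bracket is nonnegative, again by the arithmetic-geometric mean inequality, and $1-y=\lambda/x$ has the sign of $x-1$. So the difference between the two sides of~\eqref{eq-H} is smallest at $x=1$, where both sides equal $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weighted}]
Both sides of~\eqref{eq-weighted} are homogeneous of degree $1+\gamma$ in $(w,z)$, so we may assume $\tau(w)=1$. Let $b=\lambda(w)$. By~\eqref{eq-lambda}, $w^{\gamma-1}(w-b)=K(b)$. Writing $w-z=(w-b)-(z-b)$, we see that the left side of~\eqref{eq-weighted} equals
\[
\tau\bigl(w^{\gamma-1}(w-b)^2\bigr)-2\Real\tau\bigl(K(b)(z-b)\bigr)
+\tau\bigl((z-b)w^{\gamma-1}(z-b)^*\bigr).
\]
Lemma~\ref{lem-scalar} gives $w^{\gamma-1}\ge K'(b)$, so by Lemma~\ref{lem-mixture} this is at least $\tau(H(w))$. Finally, \eqref{eq-H} and the arithmetic-geometric mean inequality yield
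\[
\tau(H(w))\ge\frac{\tau(w^{1+\gamma})+\gamma}{1+\gamma}\ge\|w\|_{1+\gamma}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-subdiagonal}]
Put $p=4(1-1/q)$. Suppose first that $2<q<\infty$, and let $\gamma=1-2/q$, so that $p=2(1+\gamma)$. By density it suffices to consider $f=g+h^*$ with $g\in\cA$, $g\ne0$, and $h\in\cA_0$. For $\delta>0$ apply Proposition~\ref{prop-weighted} to
\[
w=g^*g+\delta,\qquad z=-hg .
\]
Here $w-z=f^*g+\delta$, and $gw^{-1/2}$ is a contraction. H\"older's inequality with $\frac12=\frac1q+\frac\gamma2$ gives
\begin{align*}
\|w\|_{1+\gamma}^{1/2}\,\|w\|_1^{\gamma/2}
&\le\bigl\|f^*\,(gw^{-1/2})\,w^{\gamma/2}\bigr\|_2+\delta\bigl\|w^{(\gamma-1)/2}\bigr\|_2\\
&\le\|f\|_q\,\|w\|_1^{\gamma/2}+\delta^{(1+\gamma)/2}.
\end{align*}
Letting $\delta\downarrow0$ and dividing by $\|g\|_2^\gamma$, we obtain $\|g\|_p\le\|f\|_q$. The case $q=\infty$ follows by letting $q\to\infty$, and the case $q=2$ is clear.

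If $4/3\le q<2$, then $2<p'\le\infty$ and $4(1-1/p')=q'$. By the cases already proved, for $f\in\cA+\cA^*$ and $a\in\cM$ we have
\[
|\tau(a^*\Pp f)|=|\tau((\Pp a)^*f)|\le\|\Pp a\|_{q'}\|f\|_q\le\|a\|_{p'}\|f\|_q .
\]
Taking the supremum over $\|a\|_{p'}\le1$ completes the proof.
\end{proof}

\section{Conjectures}\label{sec:questions}

For $1<q<4/3$ the target exponent is less than $1$ and duality is unavailable. In this range we have proved the inequality only for matrices and matrix-valued functions.

\begin{conjecture}\label{conj-subdiagonal}
Theorem~\ref{thm-subdiagonal} holds for all $1<q\le\infty$.
\end{conjecture}

Theorem~\ref{thm-schwarz} leaves a gap for functions of mean zero. On that subspace, Schwarz-contractivity of $P_r$ from $L^q$ to $L^p$ requires $p\le4(1-1/q)$. For $q=\infty$ see~\cite[Proposition 4.4]{Kovalev}. For finite $q$ take $f=\zeta+\eps\overline\zeta+(2/q-1)\eps\zeta^3$, which satisfies
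\[
\|f\|_q=1+\left(1-\frac1q\right)\eps^2+O(\eps^3),
\qquad
\lim_{r\downarrow0}\frac{\|P_rf\|_p}r=1+\frac p4\eps^2+O(\eps^3).
\]
We know of no further obstruction for matrices.

\begin{conjecture}\label{conj-schwarz}
For $n\ge1$ and $1<q\le\infty$, every $f\in L^q(\T;M_n)$ with $\widehat f(0)=0$ satisfies $\|P_rf\|_{4(1-1/q)}\le r\|f\|_q$ for all $0<r<1$.
\end{conjecture}

The case $n=1$, $q=\infty$ was proposed in~\cite[Conjecture 5.1]{Kovalev}.

\section{AI use disclosure}

This paper was written by Claude, an AI model developed by Anthropic.

\end{document}
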